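\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nil}{\mathbf{0}}
\newcommand{\capa}{\mathsf{cap}}
\newcommand{\cin}[1]{\mathsf{in}\,#1}
\newcommand{\cout}[1]{\mathsf{out}\,#1}
\newcommand{\copen}[1]{\mathsf{open}\,#1}
\newcommand{\msg}[1]{\langle #1\rangle}
\newcommand{\fn}{\mathrm{fn}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\red}{\longrightarrow}
\newcommand{\reds}{\Longrightarrow}
\newcommand{\tr}[1]{\xrightarrow{#1}}
\newcommand{\wtr}[1]{\overset{#1}{\Longrightarrow}}
\newcommand{\stut}[1]{\rightsquigarrow_{#1}}
\newcommand{\bis}{\simeq_{\mathrm{int}}}
\newcommand{\rel}{\mathrel{\mathcal{R}}}
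\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\may}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\all}{\mathbin{\triangleright}}
\newcommand{\some}{\mathbin{\blacktriangleright}}
\newcommand{\defi}{\stackrel{\mathrm{def}}{=}}
\newcommand{\One}{\mathsf{One}}
\newcommand{\Grd}{\mathsf{Grd}}
\newcommand{\Msg}{\mathsf{Msg}}
\newcommand{\Echo}{\mathsf{Echo}}
\newcommand{\Abs}{\mathsf{Abs}}
\newcommand{\MAIF}{\mathrm{MA}_{\mathrm{IF}}}

\title{A Short Proof of the Characteristic Formula Theorem\\ for the Ambient Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hirschkoff, Lozes and Sangiorgi proved that every image-finite process of
Mobile Ambients has a characteristic formula in the Ambient Logic. We give a
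short, self-contained proof of this theorem. It includes the properties of
intensional bisimilarity that the original proof takes from a companion paper.
Messages and inputs are each captured by a test with two fresh names, and
replication by one formula that serves for all kinds of processes. No formula
for name occurrence is needed, and neither are beta or eta normal forms.
\end{abstract}

\tableofcontents

\section{Introduction}

The calculus of Mobile Ambients, MA \cite{CG98}, describes computation as the
rearrangement of a tree of named locations. A location $n[P]$ can move into a
sibling, move out of its parent, or be dissolved, under the control of
\emph{capabilities}. Processes at the same location can exchange names, and
the replication $!P$ supplies unboundedly many copies of $P$. The Ambient
Logic, AL \cite{CG00}, speaks about the shape of such a tree, about its future,
and about what happens when it is placed in a context. It has no fixed points,
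and no connective for capabilities, communication or replication.

Hirschkoff, Lozes and Sangiorgi \cite{HLS06} showed that AL can nevertheless
describe a process completely. For every \emph{image-finite} process $P$ there
is a \emph{characteristic formula} $\F_P$ such that, for all processes $Q$,
\[
 Q\models\F_P \quad\text{iff}\quad Q\bis P \quad\text{iff}\quad Q=_L P .
\]
Here $\bis$ is intensional bisimilarity and $=_L$ is the equivalence induced by
the logic. Image-finiteness constrains only the continuations of prefixes, so
$P$ itself may have infinitely many inequivalent reducts.

Their proof has two layers. The first is a theory of $\bis$ (soundness for the
logic, an inductive characterisation, an eta law), which is proved in the
companion paper \cite{HLS08}. The second is a collection of formulas for the
constructs of MA. In this paper we prove the theorem from the definitions, and
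shorten both layers. We rely on four observations.

\begin{itemize}
\item \emph{Bisimilarity is a pairing of parallel components.} If the pairing
  is defined coinductively, it is visibly preserved by the operators of the
  calculus, and soundness follows by a routine induction. No measure on
  processes is needed to prove that it coincides with $\bis$.
\item \emph{An input learns only one name from a message.} A message, on the
  other hand, can trigger a partner that produces two new names. This
  separates messages from inputs directly, and replaces the classification of
  tester processes up to beta conversion.
\item \emph{One fresh name can certify that another is fresh.} We apply the
  same test to an input twice, with different names. This replaces both the
  formula for name occurrence and the use of eta normal forms.
\item \emph{A process of least height in its class cannot release a copy of
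  itself.} So finitely many copies of it can be used up, while a replication
  cannot. One formula based on this fact replaces six persistence formulas,
  two degrees on processes, and the associated selectivity conditions.
\end{itemize}

\paragraph{Structure of the paper.}
Section~\ref{s:back} fixes the calculus and the logic. Section~\ref{s:forms}
gives formulas for capabilities and messages, and Section~\ref{s:bis} develops
intensional bisimilarity. Section~\ref{s:char} treats prefixes and replication
and concludes with the main result, Theorem~\ref{t:main}.
Remark~\ref{r:scope} checks that this result covers every process for which
the construction of \cite{HLS06} yields a formula.

\paragraph{Related work.}
Characteristic formulas for process calculi go back to \cite{GS86,SI94}. The
theorem proved here was announced in \cite{HLS02}, and we know of no proof
other than that of \cite{HLS06,HLS08}. We keep several ideas from these works.
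Intensional bisimilarity, the contexts that detect capabilities, and the use of
$(x)x[\nil]$ to read a message are due to Sangiorgi \cite{San01}. From
\cite{HLS02,HLS06} we take the description of a prefix by one possibility and
one necessity condition, and the description of a replication as a supply that
cannot be exhausted. Our formula for $\capa.P$ is theirs, and
Theorem~\ref{t:pair} is a coinductive form of their inductive characterisation
of $\bis$. The formula that recognises a single component comes from
\cite{CG00}, and reading replicated processes as multisets is standard
\cite{Eng93,Dal00}. None of the results of these papers is assumed in the proof
of the main theorem.

\section{Background}\label{s:back}

\subsection{Processes}

There are infinitely many names $h,k,m,n,\dots$ and variables $x,y,z,\dots$,
and $\eta$ stands for either. As in \cite{HLS06}, the calculus has no
restriction and only names are communicated:
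\begin{align*}
 \capa &::= \cin\eta \;\big|\; \cout\eta \;\big|\; \copen\eta\\
 P,Q &::= \nil \;\big|\; (P\mid Q) \;\big|\; {!P} \;\big|\; \eta[P] \;\big|\;
   \capa.P \;\big|\; \msg\eta \;\big|\; (x)P .
\end{align*}
The \emph{abstraction} $(x)P$ binds $x$, and $\msg\eta$ is a \emph{message}.
Processes have no free variables, except when they occur as subterms. The set
of names of $P$ is $\fn(P)$. Structural congruence is the least congruence that
contains alpha conversion, makes $\mid$ associative and commutative with unit
$\nil$, and satisfies
\[
 {!P}\equiv{!P}\mid P\qquad {!\nil}\equiv\nil\qquad
 {!(P\mid Q)}\equiv{!P}\mid{!Q}\qquad {!!P}\equiv{!P}.
\]
All the notions below are invariant under $\equiv$, so we identify congruent
processes and write $=$.

A process is \emph{prefixed} if it is $\capa.P$ or $(x)P$, \emph{guarded} if it
is prefixed or a message, and \emph{single} if it is guarded or an ambient
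$n[P]$. Any process can be read as a multiset of single processes, its
\emph{components}, with multiplicities in $\mathbb N\cup\{\omega\}$. In this
reading $\nil$ is empty, $\mid$ is sum, and $!$ raises each nonzero
multiplicity to $\omega$. The body of a component is read in the same way,
recursively. The laws of $\equiv$ preserve the reading. They also rewrite any
process, at every depth, into a finite composition of factors
$S^j=S\mid\dots\mid S$ or $!S$, with distinct single $S$ (note that
${!S}\mid{!S}\equiv{!!S}\mid{!S}\equiv{!S}$). So two processes are congruent
exactly when their readings agree.

We may therefore write $P=\prod_{i\in I}S_i$, where $(S_i)$ is a countable
family of single processes with finitely many distinct members. Every such
family is a process, and every decomposition $P=P_1\mid P_2$ comes from a
partition of $I$.

The \emph{height} of a process is that of its tree: $\hgt(\nil)=0$,
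$\hgt(\msg\eta)=1$, $\hgt(!P)=\hgt(P)$, $\hgt(P\mid Q)=\max(\hgt(P),\hgt(Q))$,
and an ambient or a prefix adds $1$. Substitution does not change the height.

\subsection{Reductions and transitions}

Reduction is the least relation that is preserved by the contexts
$\cdot\mid Q$ and $n[\cdot]$ and contains
\[
\begin{array}{r@{\;\red\;}l@{\qquad}r@{\;\red\;}l}
 \copen n.P\mid n[Q] & P\mid Q &
 h[\cin n.P\mid X]\mid n[Y] & n[h[P\mid X]\mid Y]\\[2pt]
 \msg n\mid (x)P & P\{n/x\} &
 n[h[\cout n.P\mid X]\mid Y] & h[P\mid X]\mid n[Y].
\end{array}
\]
We write $\reds$ for its reflexive and transitive closure, and call $P'$ a
\emph{reduct} of $P$ if $P\reds P'$. The labelled transitions are
\[
 \capa.P\mid Q\tr{\capa}P\mid Q\qquad
 \msg n\mid Q\tr{\msg n}Q\qquad
 (x)P\mid Q\tr{?n}P\{n/x\}\mid Q .
\]
Juxtaposition of relations denotes composition, and $\wtr{\mu}$ is
$\reds\tr{\mu}\reds$.

We shall use the following immediate consequences of the rules. Reductions and
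capability transitions create no names. Each of them removes at most two
components, so a component of multiplicity $\omega$ is never lost. They are
preserved by parallel composition, and by every substitution of names for
names, injective or not (applied also to the label). A guarded process has no
reduction, and two guarded processes can reduce together only by
communicating.

\begin{definition}[Stuttering and residuals]
The relation $\stut{\capa}$ is given by
\[
 {\stut{\cin n}}\defi{\reds}\big(\wtr{\cout n}\;\wtr{\cin n}\big)^*\qquad
 {\stut{\cout n}}\defi{\reds}\big(\wtr{\cin n}\;\wtr{\cout n}\big)^*\qquad
 {\stut{\copen n}}\defi{\reds}.
\]
The \emph{residuals} of $\capa.P$ are the processes $P'$ with
$P\stut{\capa}P'$. For $n\notin\fn((x)P)$, the \emph{residuals} of $(x)P$
\emph{at} $n$ are the reducts of $P\{n/x\}$.
\end{definition}

Each $\stut{\capa}$ is reflexive, transitive and preserved by parallel
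composition.\footnote{The initial $\reds$ is not written in the definition of
stuttering in \cite{HLS06}, but the capability lemmas and the examples there
presuppose it. It has no effect on $\bis$, where stuttering always follows a
weak transition.} The next lemma explains its shape.

\begin{lemma}\label{l:move}
Fix $h,n,X,Y$, and put $O(R)=h[R\mid X]\mid n[Y]$ and $I(R)=n[h[R\mid X]\mid Y]$.
\begin{enumerate}
\item If $R\red R'$, then $O(R)\red O(R')$ and $I(R)\red I(R')$. If
  $R\tr{\cin n}R'$, then $O(R)\red I(R')$. If $R\tr{\cout n}R'$, then
  $I(R)\red O(R')$. Hence $R\stut{\cin n}R'$ implies $I(R)\reds I(R')$, and
  $R\stut{\cout n}R'$ implies $O(R)\reds O(R')$.
\item If $X=Y=\nil$ and $h\notin\fn(R)\cup\{n\}$, then $O(R)$ and $I(R)$ have no
  other reductions.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 restates the rules. In part 2 every guarded process lies inside $h$, and
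no capability mentions $h$. So nothing can enter, leave or open $h$. A
reduction is therefore internal to $h$, or moves $h$ into or out of $n$.
\end{proof}

\subsection{The logic}

Formulas are built from $\top$, $\neg$, $\vee$ and $\forall x$, which have
their classical meaning ($x$ ranges over names), and from the connectives
$\nil$, $\eta[\A]$, $\A\mid\B$, $\Diamond\A$, $\A@\eta$ and $\A\all\B$. For
closed formulas, satisfaction of the latter is defined by
\[
\begin{array}{l@{\quad\text{iff}\quad}l}
 P\models\nil & P=\nil\\
 P\models n[\A] & P=n[P']\text{ for some }P'\models\A\\
 P\models\A\mid\B & P=P_1\mid P_2\text{ for some }P_1\models\A\text{ and }P_2\models\B\\
 P\models\Diamond\A & \text{some reduct of $P$ satisfies }\A\\
 P\models\A@n & n[P]\models\A\\
 P\models\A\all\B & P\mid R\models\B\text{ for all }R\models\A .
\end{array}
\]
We use $\wedge$ and $\exists$ as usual, and put $\Box\A\defi\neg\Diamond\neg\A$
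and $\A\some\B\defi\neg(\A\all\neg\B)$. Thus $P\models\A\some\B$ iff
$P\mid R\models\B$ for some $R\models\A$. We write $P=_LQ$ if $P$ and $Q$
satisfy the same closed formulas.

\section{Formulas for capabilities and messages}\label{s:forms}

The following two formulas hold exactly of the single processes and of the
guarded processes, respectively:
\[
\boxed{\;\One\defi\neg\nil\wedge\neg(\neg\nil\mid\neg\nil)\qquad\qquad
 \Grd\defi\One\wedge\neg\exists x.\,x[\top]\;}
\]

\subsection{Capabilities}

To observe a capability, we supply the ambient that it needs, and use a fresh
ambient $z$ to keep track of the outcome.
\[
\boxed{\;\begin{aligned}
 \may{\cin\eta}\A&\defi\forall z.\,\big(\eta[\nil]\all\Diamond\,\eta[z[\A]]\big)@z\\
 \may{\cout\eta}\A&\defi\forall z.\,\big(\big(\Diamond(z[\A]\mid\eta[\nil])\big)@\eta\big)@z\\
 \may{\copen\eta}\A&\defi\forall z.\,\big(\eta[z[\nil]]\all\Diamond(z[\nil]\mid\A)\big)
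\end{aligned}\;}
\]

\begin{lemma}\label{l:cap}
Let $\A$ be a closed formula.
\begin{enumerate}
\item If $\capa$ is $\cin n$ or $\cout n$, then $Q\models\may{\capa}\A$ iff
  $Q\wtr{\capa}\stut{\capa}R$ for some $R\models\A$.
\item For any $\capa$ and any guarded $Q$, we have $Q\models\may{\capa}\A$ iff
  $Q$ has the form $\capa.Q'$ and some residual of $Q$ satisfies $\A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $X=Y=\nil$ in Lemma~\ref{l:move}. The formula $\may{\cin n}\A$ says that
for every $h$ there is $R\models\A$ with $O(Q)\reds I(R)$. The formula
$\may{\cout n}\A$ says the same with $I(Q)\reds O(R)$. So Lemma~\ref{l:move}(1)
gives the implication from right to left in part 1. For the converse, take $h$
fresh. By Lemma~\ref{l:move}(2), the content of $h$ evolves by reductions and by
alternating transitions $\cin n$ and $\cout n$, of which the first and the last
are labelled $\capa$.

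Since $Q$ has no reductions in part 2, only the case $\capa=\copen n$ remains.
The formula says that for every $h$ there is $R\models\A$ with
$Q\mid n[h[\nil]]\reds R\mid h[\nil]$. This holds if $Q=\copen n.Q'$ and
$Q'\reds R$. Conversely, take $h$ fresh. At least one reduction is needed to
bring $h$ to the top, and the only possible one has $Q=\copen n.Q'$ and leads
to $Q'\mid h[\nil]$. No later reduction involves $h[\nil]$, so $Q'\reds R$.
\end{proof}

\subsection{Messages}

A message is recognised by its ability to make two arbitrary names appear. To
read its content we use any process that can echo a name.
\[
\boxed{\;\begin{aligned}
 \Msg&\defi\Grd\wedge\forall y.\forall z.\,\big(\Grd\some\Diamond\,y[z[\nil]]\big)\\
 \Echo&\defi\forall y.\,\big(\Msg\some\Diamond\,y[\nil]\big)\\
 \F_{\msg n}&\defi\Msg\wedge\big(\Echo\all\Diamond\,n[\nil]\big)\\
 \Abs&\defi\Grd\wedge\neg\Msg\wedge
   \neg\exists x.\,\big(\may{\cin x}\top\vee\may{\cout x}\top\vee\may{\copen x}\top\big)
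\end{aligned}\;}
\]

\begin{lemma}\label{l:msg}
The models of $\Msg$ are the messages, the only model of $\F_{\msg n}$ is
$\msg n$, and the models of $\Abs$ are the abstractions.
\end{lemma}

\begin{proof}
A message satisfies $\Msg$, since it can be put next to $(x)h[k[\nil]]$ for any
$h,k$. Conversely, let $Q\models\Msg$, and take distinct $h,k\notin\fn(Q)$. Then
$Q\mid R\reds h[k[\nil]]$ for some guarded $R$, and the first reduction is a
communication. If $R$ were the message, one of $h,k$ would not occur in
$Q\mid R$. So $Q$ is the message.

Let $T\models\Echo$ and $h\notin\fn(T)$. Then $T\mid\msg k\reds h[\nil]$ for
some $k$, and necessarily $k=h$. Substituting $n$ for $h$ gives
$T\mid\msg n\reds n[\nil]$. Hence $\msg n\models\F_{\msg n}$. No other message
does, because $(x)x[\nil]$ satisfies $\Echo$ and turns $\msg k$ into $k[\nil]$.

The claim about $\Abs$ now follows from Lemma~\ref{l:cap}(2).
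\end{proof}

\section{Intensional bisimilarity}\label{s:bis}

\begin{definition}[\cite{San01,HLS06}]\label{d:bis}
An \emph{intensional bisimulation} is a symmetric relation $\mathcal R$ such
that $P\rel Q$ implies:
\begin{enumerate}
\item[(B1)] if $P=P_1\mid P_2$, then $Q=Q_1\mid Q_2$ with $P_1\rel Q_1$ and $P_2\rel Q_2$;
\item[(B2)] if $P=\nil$, then $Q=\nil$;
\item[(B3)] if $P=n[P']$, then $Q=n[Q']$ with $P'\rel Q'$;
\item[(B4)] if $P\red P'$, then $Q\reds\,\rel P'$;
\item[(B5)] if $P\tr{\capa}P'$, then $Q\wtr{\capa}\stut{\capa}\,\rel P'$;
\item[(B6)] if $P\tr{\msg n}P'$, then $Q\wtr{\msg n}\,\rel P'$;
\item[(B7)] if $P\tr{?n}P'$, then $Q\mid\msg n\reds\,\rel P'$.
\end{enumerate}
The largest one is \emph{intensional bisimilarity}, $\bis$.
\end{definition}

We show that $\bis$ can be checked one component at a time.

\begin{definition}[Partners and pairings]\label{d:pair}
Let $\mathcal R$ be symmetric. Two single processes $S,T$ are
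\emph{$\mathcal R$-partners} in each of the following cases:
\begin{enumerate}
\item $S=T=\msg n$;
\item $S=n[P]$ and $T=n[Q]$, with $P\rel Q$;
\item $S=\capa.P$ and $T=\capa.Q$, with $P\stut{\capa}\,\rel Q$ and
  $Q\stut{\capa}\,\rel P$;
\item $S=(x)P$ and $T=(x)Q$, and for some $n\notin\fn(S\mid T)$, called a
  \emph{witness},
  \[ S\mid\msg n\reds\,\rel Q\{n/x\}\qquad\text{and}\qquad
     T\mid\msg n\reds\,\rel P\{n/x\}. \]
\end{enumerate}
Let $\Phi(\mathcal R)$ relate $\prod_{i\in I}S_i$ to $\prod_{i\in I}T_i$
whenever $S_i$ and $T_i$ are $\mathcal R$-partners for all $i$. A
\emph{pairing} is a symmetric relation with
$\mathcal R\subseteq\Phi(\mathcal R)$.
\end{definition}

The operator $\Phi$ is monotone on symmetric relations. So there is a largest
pairing $\sim$, and ${\sim}=\Phi(\sim)$. The identity is a pairing, so $\sim$ is
reflexive. The equation ${\sim}=\Phi(\sim)$ shows at once that $\sim$ is
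preserved by $\mid$, $!$ and $n[\cdot]$.

\begin{lemma}\label{l:subst}
If $P\sim Q$, then $P\sigma\sim Q\sigma$ for every substitution $\sigma$ of
names for names.
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the set of all such pairs $(P\sigma,Q\sigma)$. It is a
pairing provided that $\sigma$ maps $\sim$-partners $S,T$ to
$\mathcal R$-partners. In cases 1--3 this holds because substitution preserves
reductions and transitions. In case 4, let $n$ be the witness. As $n$ does not
occur in $S$ or $T$, we may redefine $\sigma(n)$ to be a name outside
$\fn(S\sigma\mid T\sigma)$. Applying $\sigma$ to the two conditions shows that
this name is a witness for $S\sigma,T\sigma$.
\end{proof}

\begin{lemma}\label{l:isbis}
The relation $\sim$ is an intensional bisimulation.
\end{lemma}

\begin{proof}
Clauses (B1)--(B3) and (B6) are read off from ${\sim}=\Phi(\sim)$. For (B5) and
(B7), write $P=S\mid P_0$, where $S$ makes the transition. Then $Q=T\mid Q_0$,
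where $T$ is a partner of $S$ and $P_0\sim Q_0$. Since $\sim$ is preserved by
$\mid$, it is enough to answer $S$ with $T$. Case 3 of Definition~\ref{d:pair}
does this for (B5). Case 4 does it for (B7) when the name received is the
witness $n$. For any other name $k$, substitute $k$ for $n$ and use
Lemma~\ref{l:subst}.

We prove (B4) by induction on the derivation of $P\red P'$. The rules for
contexts follow from (B1), (B3) and the preservation of $\sim$ by these
contexts. The communication axiom follows from (B1) and (B7). In the three
other axioms, $P$ exercises a prefix $\capa.P_1$. By (B1) and (B3), $Q$ is a
redex of the same shape with related parts, in which the corresponding prefix
is $\capa.Q_1$ with $Q_1\stut{\capa}Q_1'\sim P_1$. Let $Q$ perform the same
reduction, which releases $Q_1$. In the resulting context $Q_1$ can evolve to
$Q_1'$ by reductions: this is clear for $\mathsf{open}$, and is
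Lemma~\ref{l:move}(1) for $\mathsf{in}$ and $\mathsf{out}$. The process reached
is $\sim$-related to $P'$, part by part.
\end{proof}

\begin{lemma}\label{l:ispair}
The relation $\bis$ is a pairing.
\end{lemma}

\begin{proof}
Suppose first that $S\bis T$ with $S$ single. By (B1), (B2) and symmetry, $T$
is single. We claim that $S$ and $T$ are $\bis$-partners. If either is an
ambient, use (B3). Otherwise both are guarded and have no reductions. If either
is a message, use (B6). If either begins with a capability, use (B5) in both
directions. If both are abstractions, use (B7) in both directions with a fresh
name.

Now let $P\bis Q$ be arbitrary. By (B1), we can remove any component from one
side, and a partner of it from the other side, so that the remainders are
bisimilar. Such a removal increases no multiplicity, and leaves the
multiplicities $\omega$ unchanged. After finitely many removals we thus reach
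$P'\bis Q'$ in which all components have multiplicity $\omega$. Let $Z$ be the
finite set of pairs $(S,T)$ such that $S$ is a component of $P'$, $T$ is a
component of $Q'$, and $S\bis T$. By (B1), every component of $P'$ or $Q'$
occurs in such a pair. Hence
\[ P'=\prod_{(S,T)\in Z}{!S}\qquad\text{and}\qquad Q'=\prod_{(S,T)\in Z}{!T}. \]
Together with the removed pairs, this pairs all the components of $P$ and $Q$.
\end{proof}

The last two lemmas give ${\bis}={\sim}$, and hence the following result.

\begin{theorem}\label{t:pair}
The relation $\bis$ is the largest pairing. In particular, $P\bis Q$ iff the
components of $P$ and $Q$ can be paired into $\bis$-partners, and $\bis$ is
preserved by $\mid$, $!$ and $n[\cdot]$.\qed
\end{theorem}

\begin{corollary}\label{c:bis}\mbox{}
\begin{enumerate}
\item (Soundness) If $P\bis Q$, then $P=_LQ$.
\item If $P\bis Q$, then $\fn(P)=\fn(Q)$.
\item The relation $\bis$ is an equivalence.
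\end{enumerate}
\end{corollary}

\begin{proof}
1. We use induction on the number of connectives of a closed formula. The
classical connectives are immediate. For $\mid$, $\nil$, $n[\cdot]$ and
$\Diamond$, use (B1)--(B4). For $@$ and $\all$, use $n[P]\bis n[Q]$ and
$P\mid R\bis Q\mid R$.

2. We show $\fn(P)\subseteq\fn(Q)$ by induction on $\hgt(P)$. Let $k$ occur in a
component $S$ of $P$, with partner $T$. If $k$ is the name in the top
constructor of $S$, then it occurs in $T$. Otherwise $k$ occurs in the body of
$S$, instantiated with the witness $n\ne k$ if $S$ is an abstraction. This body
is lower than $P$. It is bisimilar to the body of $T$, to a residual of $T$, or
to a reduct of $T\mid\msg n$. By induction $k$ occurs in that process, and so
in $T$.

3. Only transitivity remains. We check that the composite $\bis\bis$ is a
pairing, for which it is enough to consider single processes $S\bis T\bis U$.
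Messages and ambients are immediate. If the three processes are $\capa.P$,
$\capa.Q$, $\capa.R$, then $P\stut{\capa}P'\bis Q$ and
$Q\stut{\capa}Q'\bis R$. By (B4) and (B5), $P'$ can follow the latter sequence.
The transitions $\mathsf{in}$ and $\mathsf{out}$ in its answer still alternate,
so $P\stut{\capa}P'\stut{\capa}\,\bis Q'\bis R$. If they are abstractions,
$U=(x)R$ and $n$ is fresh, then $T\mid\msg n\reds Q'\bis R\{n/x\}$ by (B7).
Since $S\mid\msg n\bis T\mid\msg n$, clause (B4) gives
$S\mid\msg n\reds\,\bis Q'\bis R\{n/x\}$. The other conditions are symmetric.
\end{proof}

\section{Characteristic formulas}\label{s:char}

Call $P$ \emph{definable} if there is a closed formula $\F_P$ whose models are
exactly the processes bisimilar to $P$. This is a property of the $\bis$-class
of $P$. By soundness, it suffices to check that $P\models\F_P$ and that every
model of $\F_P$ is bisimilar to $P$.

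By Lemma~\ref{l:msg}, messages are definable. By Theorem~\ref{t:pair}, $\nil$ is
definable, and so are $P\mid Q$ and $n[P]$ when $P$ and $Q$ are:
\[
\boxed{\;\F_\nil\defi\nil\qquad\F_{P\mid Q}\defi\F_P\mid\F_Q\qquad
 \F_{n[P]}\defi n[\F_P]\;}
\]
It remains to treat prefixes and replication.

\subsection{Prefixes}

A prefixed process is \emph{finitely branching} if its residuals fall into
finitely many $\bis$-classes. For an abstraction this is required at each fresh
name. (One fresh name is as good as another, because permutations of names
preserve reduction and $\bis$.)

Suppose that $\capa.P$ is finitely branching and that its residuals, among them
$P$, are definable. Let $\G$ be the disjunction of the formulas for their
classes, so that $R\models\G$ iff $R$ is bisimilar to a residual. Put
\[
\boxed{\;\F_{\capa.P}\defi\Grd\wedge\may{\capa}\F_P\wedge\neg\may{\capa}\neg\G\;}
\]

\begin{lemma}\label{l:prefix}
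Under these hypotheses, $\F_{\capa.P}$ defines $\capa.P$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:cap}(2), the models are the processes $\capa.Q$ such that
$Q\stut{\capa}\,\bis P$ and all residuals of $\capa.Q$ satisfy $\G$. The process
$\capa.P$ is one of them. In any model, $Q$ is itself a residual, so $Q\models\G$
and $P\stut{\capa}\,\bis Q$. Thus $\capa.Q$ and $\capa.P$ are partners.
\end{proof}

An abstraction is more delicate, because it may send back the name it receives
and wait for it again. For instance, $(x)\nil$ is bisimilar to
$(x)(\msg x\mid(y)\nil)$. It is not bisimilar to
$(x)\big(\msg x\mid(y)(\msg x\mid(z)\nil)\big)$, whose second input remembers
the first name. So we must check that the waiting process has forgotten the
name $n$ it was given. We do this by testing it with a second name $m$.

Suppose that $S=(x)P$ is finitely branching and that its residuals are
definable. Fix distinct names $m,n\notin\fn(S)$. For $k\in\{m,n\}$, let $\G_k$
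be the disjunction of the formulas for the classes of the reducts of
$P\{k/x\}$. Put
\[
\boxed{\;\begin{aligned}
 \K_k(\B)&\defi\B\wedge\Big(\F_{\msg k}\all\Box\big((\F_{\msg k}\mid\B)\vee\G_k\big)\Big)\\
 \F_{(x)P}&\defi\K_n\Big(\K_m(\Abs)\wedge\big(\F_{\msg n}\all\Diamond\,\F_{P\{n/x\}}\big)\Big)
\end{aligned}\;}
\]

\begin{lemma}\label{l:input}
Under these hypotheses, $\F_{(x)P}$ defines $(x)P$.
\end{lemma}

\begin{proof}
The reducts of $S\mid\msg k$ are $S\mid\msg k$ itself and the reducts of
$P\{k/x\}$. So $S\models\B$ implies $S\models\K_k(\B)$. Applying this twice
gives $S\models\F_S$.

For the converse we use the following alternative. Suppose that all models of
$\B$ are abstractions, and that $T=(x)Q$ satisfies $\K_k(\B)$. Then
\begin{equation}\label{e:alt}
 Q\{k/x\}\models\G_k,\quad\text{or}\quad
 Q\{k/x\}=\msg k\mid T'\ \text{ with }\ T'\models\K_k(\B)\ \text{ and }\ \hgt(T')<\hgt(T).
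\end{equation}
Indeed, $Q\{k/x\}$ is a reduct of $T\mid\msg k$. So it satisfies $\G_k$, or it is
$\msg k\mid T'$ with $T'\models\B$. In the latter case it inherits the
$\Box$-formula from $T\mid\msg k$, and hence $T'\models\K_k(\B)$.

\emph{Step 1: if $T=(x)Q$ satisfies $\K_m(\Abs)$, then $n\notin\fn(T)$.} We use
induction on $\hgt(T)$, and \eqref{e:alt} with $k=m$. In the first case,
$Q\{m/x\}$ has the same names as some reduct of $P\{m/x\}$, by
Corollary~\ref{c:bis}(2). In the second, $n\notin\fn(T')$ by induction. Either
way $n$ does not occur in $Q\{m/x\}$, and so it does not occur in $T$.

\emph{Step 2: if $T=(x)Q$ satisfies $\F_S$, then $T\bis S$.} We again use
induction on $\hgt(T)$. By Step 1, $n\notin\fn(S\mid T)$, and the formula
states that $T\mid\msg n\reds\,\bis P\{n/x\}$. For $n$ to be a witness, it
remains to show that
\[ S\mid\msg n\reds\,\bis Q\{n/x\}. \]
Use \eqref{e:alt} with $k=n$. In the first case,
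$S\mid\msg n\red P\{n/x\}\reds\,\bis Q\{n/x\}$. In the second, $T'\models\F_S$,
so $T'\bis S$ by induction. Then $S\mid\msg n\bis T'\mid\msg n=Q\{n/x\}$, and no
reduction is needed.
\end{proof}

\subsection{Replication}

Let $S$ be single and definable. If $S$ begins with $\mathsf{in}$ or
$\mathsf{out}$, let $n$ be the name in that capability; otherwise let $n$ be any
name. The formula $\F_S\mid\top$ says that some component is bisimilar to $S$.
We require that all components be bisimilar to $S$, and that no added process
can help to get rid of them:
\[
\boxed{\;\F_{!S}\defi\neg\big((\One\wedge\neg\F_S)\mid\top\big)\;\wedge\;
 \Big(\top\all\neg\may{\cin n}\neg(\F_S\mid\top)\Big)\;}
\]

\begin{lemma}\label{l:rep}
The formula $\F_{!S}$ defines $!S$.
\end{lemma}

\begin{proof}
The process $!S$ satisfies the first conjunct. It satisfies the second by
Lemma~\ref{l:cap}(1), since no sequence of reductions and capability
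transitions from ${!S}\mid R$ loses the component $S$.

Conversely, let $Q\models\F_{!S}$, so that all components of $Q$ are bisimilar
to $S$. If there are infinitely many, counted with multiplicity, then
$Q\bis{!S}$ by Theorem~\ref{t:pair}. Suppose that there are only $j\geq0$.
Choose $S_0$ \emph{of least height} in the class of $S$. It is single, with the
same top constructor as $S$, and $Q\bis S_0^j$. By soundness,
$S_0^j\models\F_{!S}$.

Define $U$ and $V$ according to the shape of $S_0$:
\[
\begin{array}{c|cccccc}
 S_0 & \cin n.P & \cout n.P & \copen m.P & m[P] & \msg m & (x)P\\ \hline
 U & \cout n.\nil & \cin n.\nil & m[\nil] & \copen m.\nil & (x)\nil & \msg n\\
 V & P & P & P & P & \nil & P\{n/x\}
\end{array}
\]
In every column $S_0\mid U\stut{\cin n}V$. The first two use a transition
$\cout n$ followed by a transition $\cin n$, and the others use one reduction.
Therefore
\[
 S_0^j\mid U^j\mid\cin n.\nil\;\tr{\cin n}\;S_0^j\mid U^j\;\stut{\cin n}\;V^j .
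\]
Since $\hgt(V)<\hgt(S_0)$, the choice of $S_0$ ensures that no component of
$V^j$ is bisimilar to $S$. By Lemma~\ref{l:cap}(1), the process on the left
satisfies $\may{\cin n}\neg(\F_S\mid\top)$. This contradicts the second conjunct
of $\F_{!S}$ for $S_0^j$.
\end{proof}

\subsection{The sub-calculus $\MAIF$}

Following \cite{HLS06}, a process is \emph{image-finite} if all its prefixed
subterms are finitely branching, and $\MAIF$ is the set of such processes. A
subterm with free variables stands here for its closed instances, which is also
how $\bis$ is extended to open terms in \cite{HLS08}. We prove the theorem for a
set that contains $\MAIF$ and does not depend on this convention.

\begin{definition}\label{d:H}
Let $\HH$ be the least set of processes that is closed under $\bis$, contains
$\nil$ and the messages, and satisfies:
\begin{enumerate}
\item if $P,Q\in\HH$, then $P\mid Q\in\HH$ and $n[P]\in\HH$;
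\item if $S\in\HH$ is single, then ${!S}\in\HH$;
\item if $S$ is prefixed and finitely branching, and its residuals are in $\HH$,
  then $S\in\HH$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{l:IF}
$\MAIF\subseteq\HH$.
\end{lemma}

\begin{proof}
Let $d(P)$ be the largest number of nested prefixes in $P$. Reductions and
capability transitions do not increase it. We argue by lexicographic induction
on $(d(P),\hgt(P))$. By clauses 1 and 2, it is enough to show that each
component $S$ of $P\in\MAIF$ is in $\HH$. Messages are in $\HH$. If $S=n[R]$,
then $R\in\MAIF$, $d(R)\le d(P)$ and $\hgt(R)<\hgt(P)$, so $R$ and $S$ are in
$\HH$. If $S$ is prefixed, it is finitely branching. Each residual $R$ of $S$
has $d(R)<d(P)$. It is also image-finite, because its prefixed subterms are
instances of those of $S$. So $R\in\HH$, and clause 3 applies.
\end{proof}

\begin{theorem}[Characteristic formulas]\label{t:main}
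For every $P\in\HH$, and in particular for every $P\in\MAIF$, there is a closed
formula $\F_P$ such that, for every process $Q$ of MA,
\[
 Q\models\F_P \quad\text{iff}\quad Q\bis P \quad\text{iff}\quad Q=_L P .
\]
\end{theorem}

\begin{proof}
The definable processes have all the closure properties of
Definition~\ref{d:H}, by the observations at the start of this section and by
Lemmas~\ref{l:prefix}, \ref{l:input} and~\ref{l:rep}. So $P$ is definable, which
is the first equivalence. If $Q\bis P$, then $Q=_LP$ by soundness. If $Q=_LP$,
then $Q\models\F_P$, because $P\models\F_P$.
\end{proof}

\begin{corollary}
The relations $\bis$ and $=_L$ coincide on $\MAIF$.\qed
\end{corollary}

\begin{remark}[Scope]\label{r:scope}
In \cite[\S5.2]{HLS06}, $\F_P$ is defined by a recursion that passes from a
prefixed process to one residual in each of finitely many classes, after a
normalisation that preserves $\bis$. Each clause of that recursion is an
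instance of a closure property in Definition~\ref{d:H}. So
Theorem~\ref{t:main} covers every process for which that construction yields a
formula, however open subterms are treated.

Some care with open subterms is needed in either proof. If their variables were
instantiated only by fresh names, then
\[
 \copen a.\big(\msg n\mid(x)\,\copen b.({!x[\nil]}\mid{!\copen n.c[\nil]})\big),
\]
with $a,b,c,n$ distinct, would count as image-finite. Its residual
$\copen b.({!n[\nil]}\mid{!\copen n.c[\nil]})$ is not finitely branching, since it
can release any number of copies of $c[\nil]$. On such a process the recursion
of \cite{HLS06} calls for an infinite disjunction and produces no formula, and
we make no claim about it either.
\end{remark}

\end{document}
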